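\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{Z}_2}
\newcommand{\sln}{\mathrm{sl}}
\newcommand{\slm}{\overline{\mathrm{sl}}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{r}}
\newcommand{\HFKh}{\widehat{\mathrm{HFK}}}
\newcommand{\HFKm}{\mathrm{HFK}^-}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\thetah}{\widehat{\theta}}
\newcommand{\mindeg}{\min\deg}

\begin{document}

\title{Quasipositive Alternating Links Are Positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By bounding the self-linking number of transverse representatives we show that every quasipositive alternating link, and more generally every quasipositive homogeneous link, is positive. This answers a question of Baader, and it determines the alternating knots that carry a nonzero transverse invariant $\thetah$ in knot Floer homology.
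\end{abstract}

\maketitle

\section{Introduction}

Transverse knots in the standard contact three-sphere have one classical invariant besides their knot type, the self-linking number. It was shown by Birman and Menasco \cite{BM} and by Etnyre and Honda \cite{EH} that these data do not classify them. Ng, Ozsv\'ath and Thurston \cite{NgOT} found further examples with the invariant $\thetah$ in knot Floer homology \cite{OSzT}, and V\'ertesi \cite{V} obtained infinitely many from her connected sum formula for it. Such arguments need a representative with $\thetah\neq0$, so one would like to know which knot types have one. The basic examples are the quasipositive knots. These are the knots cut out of the three-sphere by complex curves in the four-ball \cite{R1,BO}.

For a quasipositive link the slice-Bennequin inequality $\slm(L)\le-\chi_4(L)$ is an equality. Here $\slm$ is the maximal self-linking number and $\chi_4$ is the slice Euler characteristic. Whether equality implies quasipositivity is a well-known problem; see \cite{HIK,BZ}. Its three-dimensional analogue, for Seifert surfaces and strong quasipositivity, was recently settled by Iida and Suzuki \cite{IS}.

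Positive links are quasipositive \cite{Na,R3}, and Baader \cite{Ba1} asked whether there are any other quasipositive alternating knots. He proved that a \emph{strongly} quasipositive homogeneous knot is positive \cite{Ba2}, and Abe and Tagami \cite{AT} treated the case of links. Cornwell, Ng and Sivek \cite{CNS} proved that an alternating knot with a Lagrangian filling is positive. For quasipositivity itself the results known to us restrict the diagram. Orevkov \cite{Or} answered the question for alternating diagrams in which no two Seifert circles are joined by exactly one crossing. Ito \cite{It1} answered it for homogeneous diagrams whose number of Seifert circles is the braid index.

We remove these restrictions, and at the same time solve the slice-Bennequin problem for homogeneous links. Recall that all alternating links are homogeneous.

\begin{theorem}\label{thm:main}
For a homogeneous link $L$ the following are equivalent:
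\begin{enumerate}
\item $L$ is positive;
\item $L$ is quasipositive;
\item $\slm(L)=-\chi_4(L)$.
\end{enumerate}
If they hold, then every homogeneous diagram of $L$ without nugatory crossings is a positive diagram.
\end{theorem}

In particular the unknot is the only alternating knot bounding a smoothly embedded complex disc in the four-ball. For alternating links the failure of the slice-Bennequin equality grows linearly with the negative part of the diagram:

\begin{theorem}\label{thm:alt}
Let $D$ be a connected reduced alternating diagram of a link $L$, with at least one negative crossing. Let $w$ be its writhe, $s$ its number of Seifert circles, and $d_-$ the number of negative edges in a spanning tree of its Seifert graph. Then
\[
\slm(L)\le w-s+d_--1=-\sigma(L)-d_--2 .
\]
\end{theorem}

\begin{corollary}\label{cor:bands}
In the situation of Theorem \ref{thm:alt}, write any braid representing $L$ as a product of conjugates of the generators $\sigma_i^{\pm1}$. Then at least $\frac12(d_-+1)$ of the factors are negative.
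\end{corollary}

As an application we determine which alternating knots support the usual transverse invariants. Below $\psi$ is Plamenevskaya's invariant in Khovanov homology, and $\xi_T$ is the contact structure on the double cover branched along $T$.

\begin{theorem}\label{thm:inv}
Let $K$ be an alternating knot that is not positive. Then for every transverse representative $T$ of $K$:
\begin{enumerate}
\item $\thetah(T)=0$, and $\theta(T)$ is the only nonzero element of $\HFKm(S^3,m(K))$ in its bigrading;
\item $\psi(T)=0$;
\item the Heegaard Floer contact invariant of $\xi_T$ is zero, and $\xi_T$ is not strongly fillable.
\end{enumerate}
Statement (1) also holds for the invariants $\lambda_\pm$ of every Legendrian representative of $K$.
\end{theorem}

A positive knot has a representative for which none of these three invariants vanishes, so the hypothesis is necessary. Combining the theorem with the connected sum formula gives:

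\begin{corollary}\label{cor:sum}
If a knot has a non-positive alternating connected summand, then $\thetah$ vanishes on all of its transverse representatives.
\end{corollary}

The proofs are elementary. They rest on the Morton--Franks--Williams inequality \cite{Mo,FW} and on the product formula of Murasugi and Przytycki \cite{MP1} for the leading coefficient of the HOMFLY polynomial. That coefficient alone may bound $\slm$ only by the value that quasipositivity requires. We gain two more units from the identity $P(v,v^{-1}-v)=1$, which is the classical source of the inequality $\mindeg_vP\le\max\deg_zP$ (cf.\ \cite{Mo,Cr}). We do not solve the slice-Bennequin problem for arbitrary links. Nor do we compute $\slm$ for all alternating links, which would give their braid index; the formula conjectured for it in \cite{MP2} is not proved here.

Section \ref{sec:prelim} fixes the conventions and states the known results that we use. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main} and \ref{thm:alt} and of Corollary \ref{cor:bands}. In Section \ref{sec:inv} we deduce Theorem \ref{thm:inv} and Corollary \ref{cor:sum}.

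\section{Preliminaries}\label{sec:prelim}

All links are oriented, and $m(L)$ denotes the mirror image of $L$. The signature is normalized so that the right-handed trefoil has $\sigma=-2$.

\subsection{Transverse links and quasipositivity}

Every transverse link in the standard contact $S^3$ is transversely isotopic to a closed braid, and the closure of an $n$-braid of writhe $w$ has self-linking number $w-n$ \cite{Be}. A diagram with writhe $w$ and $s$ Seifert circles can be turned into a closed $s$-braid of the same writhe \cite{Y}. Hence any diagram of $L$ gives
\begin{equation}\label{eq:diagram}
\slm(L)\ge w-s .
\end{equation}

Let $\chi_4(L)$ be the largest Euler characteristic of a smooth oriented surface in $B^4$ that has boundary $L$ and no closed components. The \emph{slice-Bennequin inequality} \cite{R2} states that
\begin{equation}\label{eq:sb}
\slm(L)\le-\chi_4(L).
\end{equation}

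A \emph{positive (negative) band} in the braid group is a conjugate of a generator $\sigma_i$ (of $\sigma_i^{-1}$). The closure of a product of $p$ positive and $q$ negative bands on $n$ strands has self-linking number $p-q-n$. It bounds a ribbon surface made of $n$ discs and $p+q$ bands \cite{R1}, whose Euler characteristic is $n-p-q$. Its link type $L$ therefore satisfies
\begin{equation}\label{eq:bands}
2q\ge-\chi_4(L)-\slm(L).
\end{equation}
A link is \emph{quasipositive} if it has such a presentation with $q=0$. It is \emph{positive} if it has a diagram with only positive crossings. Positive links are quasipositive \cite{Na,R3}.

\subsection{Homogeneous diagrams}

The \emph{Seifert graph} of a diagram $D$ has a vertex for each Seifert circle and a signed edge for each crossing. Its \emph{blocks} are its bridges and its maximal $2$-connected subgraphs. Every cycle lies in a single block. A crossing is nugatory exactly when its edge is a bridge, and $D$ is \emph{reduced} if it has no such crossing. Keeping only the circles and crossings of a block $B$ gives a connected diagram $D_B$.

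The diagram $D$ is \emph{homogeneous} if in each block all edges have the same sign, and a link is homogeneous if it has such a diagram. Alternating diagrams are homogeneous \cite{Cr}.

For a homogeneous diagram we use the following notation. It has $k$ connected components, $s$ Seifert circles, and $c_\pm$ crossings of each sign. We put $c=c_++c_-$ and $w=c_+-c_-$. A spanning forest of the Seifert graph is a union of spanning trees of the blocks, so the numbers $d_\pm$ of its positive and negative edges do not depend on its choice. Let $b_\pm=c_\pm-d_\pm$. Thus $b_+$ and $b_-$ are the sums of the first Betti numbers $b_1(B)$ of the positive and of the negative blocks. Since $d_++d_-=s-k$, we have
\begin{equation}\label{eq:counts}
c-s+1=b_++b_--k+1,\qquad w-s+2d_-+1=b_+-b_--k+1 .
\end{equation}
Note that $b_-=0$ if and only if all negative crossings are nugatory.

The signature and the Jones polynomial of an alternating link can be read off these numbers.

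\begin{theorem}[\cite{Mu,Tr}]\label{thm:jones}
If $D$ is a connected reduced alternating diagram of $L$, then
\[
\sigma(L)=-w+d_+-d_-=b_--b_+,\qquad \mindeg V_L(t)=-c_--\tfrac12\sigma(L).
\]
\end{theorem}

\subsection{The HOMFLY polynomial}

The polynomial $P_L\in\Z[v^{\pm1},z^{\pm1}]$ equals $1$ for the unknot and satisfies
\[
v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}.
\]
For example the right-handed trefoil has $P=2v^2-v^4+v^2z^2$ and $V=t+t^3-t^4$. We say that $v^jz^i$ \emph{occurs} in $P_L$ if its coefficient $p_{j,i}$ is nonzero. All exponents $i$ that occur have the same parity. The skein relation gives
\begin{equation}\label{eq:subst}
P_L(v,v^{-1}-v)=1,\qquad P_L(t,t^{1/2}-t^{-1/2})=V_L(t),
\end{equation}
as well as $P_{m(L)}(v,z)=P_L(-v^{-1},z)$. The polynomial of a split union of two links is the product of their polynomials and of $(v^{-1}-v)z^{-1}$.

\begin{theorem}[\cite{Mo,FW}]\label{thm:mfw}
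Let $D$ be any diagram of $L$, with $c$ crossings, writhe $w$ and $s$ Seifert circles. If $v^jz^i$ occurs in $P_L$, then $j\ge w-s+1$ and $i\le c-s+1$.
\end{theorem}

Applied to closed braids, the first inequality says that
\begin{equation}\label{eq:mfw}
\slm(L)\le\mindeg_vP_L-1 .
\end{equation}
Let $h_D(v)$ be the coefficient of $z^{c-s+1}$ in $P_L$. Murasugi and Przytycki proved that it is multiplicative under planar star products, that is, under Murasugi sums of diagrams along a Seifert circle. A connected diagram is an iterated star product of the diagrams of its blocks, so their result takes the following form.

\begin{theorem}[\cite{MP1}]\label{thm:product}
For a connected diagram $D$ we have $h_D=\prod_Bh_{D_B}$, where $B$ runs over the blocks of the Seifert graph.
\end{theorem}

\subsection{Transverse and Legendrian invariants}\label{subsec:inv}

A Legendrian knot $\Lambda$ of type $K$ has invariants $\lambda_\pm(\Lambda)\in\HFKm(S^3,m(K))$ \cite{OSzT}. They are not $U$-torsion, and their Maslov and Alexander gradings are
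\[
M=2A=\tb(\Lambda)\mp\rot(\Lambda)+1 .
\]
If $T$ is the positive transverse push off of $\Lambda$, then $\theta(T)=\lambda_+(\Lambda)$, and $M=2A=\sln(T)+1$. The image of $\theta(T)$ in $\HFKh(S^3,m(K))$ is $\thetah(T)$. These invariants behave well under connected sums:

\begin{theorem}[\cite{V}]\label{thm:vertesi}
For Legendrian knots $\Lambda_1,\Lambda_2$ of types $K_1,K_2$ there is an isomorphism
\[
\HFKh(S^3,m(K_1))\otimes\HFKh(S^3,m(K_2))\to\HFKh(S^3,m(K_1\#K_2))
\]
that sends $\widehat\lambda_+(\Lambda_1)\otimes\widehat\lambda_+(\Lambda_2)$ to $\widehat\lambda_+(\Lambda_1\#\Lambda_2)$.
\end{theorem}

The invariant $\psi(T)$ lies in the Khovanov homology group $Kh^{0,\sln(T)}(K)$ \cite{P1}. The contact structure $\xi_T$ on the branched double cover $\Sigma(K)$ has vanishing first Chern class \cite{P2}. It thus induces the $\mathrm{Spin}^c$ structure $\mathfrak s_0$ of the unique spin structure. By the formula for $d_3(\xi_T)$ in \cite{It2}, its contact invariant $c(\xi_T)\in\HFh(-\Sigma(K),\mathfrak s_0)$ of \cite{OS3} has degree
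\begin{equation}\label{eq:degree}
\tfrac34\sigma(K)+\tfrac12(\sln(T)+1).
\end{equation}
The contact invariant of a strongly fillable contact structure is nonzero \cite{Gh}. If $T$ is the closure of a product of positive bands, then $\thetah(T)$, $\psi(T)$ and $c(\xi_T)$ are all nonzero \cite{Bal,P1,P2}.

For alternating knots the three groups have narrow support.

\begin{theorem}\label{thm:thin}
Let $K$ be an alternating knot of signature $\sigma$.
\begin{enumerate}
\item $\HFKh(S^3,m(K))$ is supported on the line $M-A=-\sigma/2$ \cite{OS1}.
\item $Kh^{i,j}(K)=0$ unless $j-2i=-\sigma\pm1$ \cite{Lee}.
\item $\HFh(-\Sigma(K),\mathfrak s_0)$ is supported in degree $\sigma/4$ \cite{OS2,MO}.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:alt}}\label{sec:main}

We will bound $\slm$ from above and $-\chi_4$ from below, and show that the two bounds cannot meet.

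\subsection{An upper bound for the self-linking number}

The first identity in \eqref{eq:subst} forces cancellations among the monomials of $P_L$. We use them to find a monomial of smaller $v$-degree than any in the leading coefficient.

\begin{lemma}\label{lem:corner}
Let $L$ be any link and let $n=\max\deg_zP_L$. If $v^az^n$ occurs in $P_L$ and $a<n$, then $\mindeg_vP_L\le a-2$.
\end{lemma}

\begin{proof}
Substitute $z=v^{-1}-v$ and expand in Laurent series in $v$. For every integer $i$, positive or not, the monomial $v^jz^i$ becomes
\begin{equation}\label{eq:expand}
v^{j-i}(1-v^2)^i=v^{j-i}+\text{higher order terms}.
\end{equation}
Let $\mu$ be the least value of $j-i$ among the monomials that occur in $P_L$. Then $\mu\le a-n<0$. Comparing the coefficients of $v^\mu$ in $P_L(v,v^{-1}-v)=1$ gives
\[
\sum_{j-i=\mu}p_{j,i}=0 .
\]
So at least two monomials with $j-i=\mu$ occur. Their $z$-exponents are distinct, have the same parity, and are at most $n$. Hence one of them has $i\le n-2$, and for this one
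\[
j=\mu+i\le(a-n)+(n-2)=a-2.\qedhere
\]
\end{proof}

Next we locate the leading coefficient of a homogeneous diagram. The following lemma is essentially contained in \cite{Cr}; we include the short argument.

\begin{lemma}\label{lem:top}
If $D$ is homogeneous, then $h_D\neq0$ and $\mindeg h_D\le b_+-b_--k+1$.
\end{lemma}

\begin{proof}
Let $B$ be a positive block and put $b=b_1(B)$. For the diagram $D_B$ both $w-s+1$ and $c-s+1$ equal $b$. By Theorem \ref{thm:mfw} every monomial that occurs in its polynomial has $j\ge b\ge i$. In view of \eqref{eq:expand}, the constant term of $P(v,v^{-1}-v)$ is then $p_{b,b}$, so $p_{b,b}=1$. Hence $\mindeg h_{D_B}=b_1(B)$.

If $B$ is negative, apply this to the mirror image of $D_B$. We find that $v^{-b_1(B)}$ has coefficient $\pm1$ in $h_{D_B}$. Hence $h_{D_B}\neq0$ and $\mindeg h_{D_B}\le-b_1(B)$.

Theorem \ref{thm:product} and the formula for split unions give
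\[
h_D=(v^{-1}-v)^{k-1}\prod_Bh_{D_B}.
\]
The lowest degrees of the factors add, and the statement follows.
\end{proof}

\begin{lemma}\label{lem:upper}
If $L$ has a homogeneous diagram with $b_->0$, then
\[
\slm(L)\le w-s+2d_--2 .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:mfw}, Lemma \ref{lem:top} and \eqref{eq:counts}, the top $z$-degree of $P_L$ is $n=b_++b_--k+1$. Moreover some $v^az^n$ occurs with
\[
a\le b_+-b_--k+1=n-2b_-<n .
\]
Lemma \ref{lem:corner} and \eqref{eq:mfw} give $\slm(L)\le a-3$. Finally $a\le w-s+2d_-+1$ by \eqref{eq:counts}.
\end{proof}

\subsection{A lower bound for the slice genus}

The next lemma is a form of the sharpened slice-Bennequin inequality of Kawamura \cite{Ka} and Lobb \cite{Lo}. For homogeneous diagrams it has a direct proof.

\begin{lemma}\label{lem:lower}
If $D$ is a homogeneous diagram of $L$, then $-\chi_4(L)\ge w-s+2d_-$.
\end{lemma}

\begin{proof}
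Choose a spanning forest of the Seifert graph, and smooth the $b_-$ negative crossings outside it according to the orientation. This gives a diagram $D'$ of a link $L'$, with the same Seifert circles. Each cycle of the Seifert graph of $D$ is entirely positive or entirely negative, and no negative cycle survives in $D'$. So the $d_-$ remaining negative crossings are nugatory, and switching them does not change $L'$. The resulting diagram has writhe $c_++d_-$. By \eqref{eq:diagram} and \eqref{eq:sb},
\[
-\chi_4(L')\ge c_++d_--s .
\]
The links $L$ and $L'$ are joined by a cobordism consisting of $b_-$ saddles. Attaching it to a surface bounded by $L$ creates no closed component, so $\chi_4(L')\ge\chi_4(L)-b_-$. Therefore
\[
-\chi_4(L)\ge c_++d_--s-b_-=w-s+2d_- .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We recalled that (1) implies (2). That (2) implies (3) follows from \eqref{eq:sb} and from \eqref{eq:bands} with $q=0$.

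Assume (3), and let $D$ be any homogeneous diagram of $L$. If $b_->0$, then Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
\slm(L)\le w-s+2d_--2\le-\chi_4(L)-2,
\]
a contradiction. Thus $b_-=0$, and every negative crossing of $D$ is nugatory. Switching these crossings gives a positive diagram of $L$, which proves (1). If $D$ has no nugatory crossings, it is already positive.
\end{proof}

\subsection{Alternating diagrams}

For alternating links we also know the lowest degree of the Jones polynomial, and the second identity in \eqref{eq:subst} becomes useful.

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Here $k=1$, so the top $z$-degree of $P_L$ is $n=b_++b_-$. Under the substitution $v=t$, $z=t^{1/2}-t^{-1/2}$, the monomial $v^jz^i$ becomes a Laurent series in $t^{1/2}$ whose lowest term is $\pm t^{j-i/2}$. By \eqref{eq:subst} and Theorem \ref{thm:jones}, some monomial $v^jz^i$ that occurs in $P_L$ satisfies
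\[
j-\tfrac12i\le\mindeg V_L=-c_-+\tfrac12(b_+-b_-).
\]
This can be rewritten as
\[
j\le b_+-c_--\tfrac12(n-i).
\]
If $i<n$, then $i\le n-2$ by parity, and so $j\le b_+-c_--1$. If $i=n$, then $j\le b_+-c_-<n$, because $c_->0$. In this case Lemma \ref{lem:corner} gives $\mindeg_vP_L\le b_+-c_--2$. In both cases \eqref{eq:mfw} yields
\[
\slm(L)\le b_+-c_--2 .
\]
It remains to rewrite the right hand side. Since $d_+=s-1-d_-$, we have $b_+-c_-=w-d_+=w-s+1+d_-$. By Theorem \ref{thm:jones} we also have $b_+-c_-=-\sigma(L)-d_-$.
\end{proof}

The bound is attained for every odd value of $d_-$. Indeed, the Legendrian torus link $T_{2,2r}$ of maximal Thurston--Bennequin number consists of two unknots with $\tb=-1$. Reverse the orientation of one component. The transverse push off then has self-linking number $-2-2r$. The standard diagram of this oriented link has $w=-2r$, $s=2r$ and $d_-=2r-1$, so $w-s+d_--1=-2-2r$.

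\begin{proof}[Proof of Corollary \ref{cor:bands}]
Let $q$ be the number of negative factors. By \eqref{eq:bands}, Lemma \ref{lem:lower} and Theorem \ref{thm:alt},
\[
2q\ge(w-s+2d_-)-(w-s+d_--1)=d_-+1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

For knots with thin homology the vanishing of the transverse invariants is governed by their gradings, as was observed in \cite{NgOT,BP}. Theorem \ref{thm:alt} shows that for a non-positive alternating knot no transverse representative reaches the required grading.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Write $\sigma=\sigma(K)$. Since $K$ is not positive, a reduced alternating diagram of it has a negative crossing, and hence $d_-\ge1$. Theorem \ref{thm:alt} gives
\begin{equation}\label{eq:gap}
\sln(T)\le-\sigma-3
\end{equation}
for every transverse representative $T$.

(1) The class $\thetah(T)$ has $M-A=\frac12(\sln(T)+1)<-\sigma/2$. It is therefore zero by Theorem \ref{thm:thin}(1).

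The bigraded $\F[U]$-module $\HFKm(S^3,m(K))$ is the direct sum of one copy of $\F[U]$ and of cyclic torsion modules. A summand $\F[U]/U^r$ generated in bigrading $(M,A)$ contributes classes to $\HFKh$ in the bigradings $(M,A)$ and $(M-2r+1,A-r)$. Both have to lie on the line $M-A=-\sigma/2$. So $r=1$, and the whole torsion submodule lies on that line. Away from the line each bigrading thus has dimension at most one. The class $\theta(T)$ is nonzero and lies away from the line, so it is the only nonzero element in its bigrading.

For a Legendrian representative $\Lambda$, the numbers $\tb(\Lambda)\mp\rot(\Lambda)$ are the self-linking numbers of the positive push offs of $\Lambda$ and of its reverse. The reverse of $K$ is again alternating and not positive, and it has the same signature. So both numbers satisfy \eqref{eq:gap}, and the same argument applies to $\lambda_\pm(\Lambda)$.

(2) By \eqref{eq:gap} and Theorem \ref{thm:thin}(2) the group $Kh^{0,\sln(T)}(K)$ is zero.

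(3) By \eqref{eq:degree} and \eqref{eq:gap} the degree of $c(\xi_T)$ is at most $\sigma/4-1$. Hence $c(\xi_T)=0$ by Theorem \ref{thm:thin}(3), and $\xi_T$ is not strongly fillable.
\end{proof}

Conversely, a positive knot is the closure of a product of positive bands. As recalled in Subsection \ref{subsec:inv}, all three invariants are nonzero for that representative.

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Let $T$ be a transverse knot of type $K_1\#K_2$, where $K_1$ is alternating and not positive. Let $\Lambda$ be a Legendrian approximation of $T$. By the decomposition theorem of Etnyre and Honda \cite{EH2}, $\Lambda$ is Legendrian isotopic to $\Lambda_1\#\Lambda_2$ for some Legendrian representatives $\Lambda_i$ of $K_i$. Theorem \ref{thm:inv} gives $\widehat\lambda_+(\Lambda_1)=0$. Therefore $\thetah(T)=\widehat\lambda_+(\Lambda)=0$ by Theorem \ref{thm:vertesi}.
\end{proof}

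\begin{thebibliography}{99}

\bibitem{AT} T.~Abe and K.~Tagami, Characterization of positive links and the $s$-invariant for links, \emph{Canad. J. Math.} 69 (2017).

\bibitem{Ba1} S.~Baader, Slice and Gordian numbers of track knots, \emph{Osaka J. Math.} 42 (2005).

\bibitem{Ba2} S.~Baader, Quasipositivity and homogeneity, \emph{Math. Proc. Cambridge Philos. Soc.} 139 (2005).

\bibitem{Bal} J.~A. Baldwin, Comultiplication in link Floer homology and transversely nonsimple links, \emph{Algebr. Geom. Topol.} 10 (2010).

\bibitem{BP} J.~A. Baldwin and O.~Plamenevskaya, Khovanov homology, open books, and tight contact structures, \emph{Adv. Math.} 224 (2010).

\bibitem{Be} D.~Bennequin, Entrelacements et \'equations de Pfaff, \emph{Ast\'erisque} 107--108 (1983).

\bibitem{BM} J.~S. Birman and W.~W. Menasco, Stabilization in the braid groups II. Transversal simplicity of knots, \emph{Geom. Topol.} 10 (2006).

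\bibitem{BO} M.~Boileau and S.~Orevkov, Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe, \emph{C. R. Acad. Sci. Paris} 332 (2001).

\bibitem{BZ} J.~Breen and A.~Zupan, Convex ribbon disks, quasipositivity, and Lagrangian sliceness, arXiv:2611.05331.

\bibitem{CNS} C.~Cornwell, L.~Ng and S.~Sivek, Obstructions to Lagrangian concordance, \emph{Algebr. Geom. Topol.} 16 (2016).

\bibitem{Cr} P.~R. Cromwell, Homogeneous links, \emph{J. London Math. Soc. (2)} 39 (1989).

\bibitem{EH2} J.~B. Etnyre and K.~Honda, On connected sums and Legendrian knots, \emph{Adv. Math.} 179 (2003).

\bibitem{EH} J.~B. Etnyre and K.~Honda, Cabling and transverse simplicity, \emph{Ann. of Math. (2)} 162 (2005).

\bibitem{FW} J.~Franks and R.~F. Williams, Braids and the Jones polynomial, \emph{Trans. Amer. Math. Soc.} 303 (1987).

\bibitem{Gh} P.~Ghiggini, Ozsv\'ath--Szab\'o invariants and fillability of contact structures, \emph{Math. Z.} 253 (2006).

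\bibitem{HIK} J.~Hamer, T.~Ito and K.~Kawamuro, Positivities of knots and links and the defect of Bennequin inequality, \emph{Exp. Math.} 31 (2022).

\bibitem{IS} N.~Iida and T.~Suzuki, Bennequin-sharp links are strongly quasipositive, arXiv:2611.38740.

\bibitem{It2} T.~Ito, On the 3-dimensional invariant for cyclic contact branched coverings, \emph{Topology Appl.} 216 (2017).

\bibitem{It1} T.~Ito, On homogeneous quasipositive links, \emph{J. Knot Theory Ramifications} 31 (2022).

\bibitem{Ka} T.~Kawamura, The Rasmussen invariants and the sharper slice-Bennequin inequality on knots, \emph{Topology} 46 (2007).

\bibitem{Lee} E.~S. Lee, An endomorphism of the Khovanov invariant, \emph{Adv. Math.} 197 (2005).

\bibitem{Lo} A.~Lobb, Computable bounds for Rasmussen's concordance invariant, \emph{Compos. Math.} 147 (2011).

\bibitem{MO} C.~Manolescu and B.~Owens, A concordance invariant from the Floer homology of double branched covers, \emph{Int. Math. Res. Not.} (2007).

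\bibitem{Mo} H.~R. Morton, Seifert circles and knot polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 99 (1986).

\bibitem{Mu} K.~Murasugi, On invariants of graphs with applications to knot theory, \emph{Trans. Amer. Math. Soc.} 314 (1989).

\bibitem{MP1} K.~Murasugi and J.~H. Przytycki, The skein polynomial of a planar star product of two links, \emph{Math. Proc. Cambridge Philos. Soc.} 106 (1989).

\bibitem{MP2} K.~Murasugi and J.~H. Przytycki, An index of a graph with applications to knot theory, \emph{Mem. Amer. Math. Soc.} 106 (1993), no.~508.

\bibitem{Na} T.~Nakamura, Four-genus and unknotting number of positive knots and links, \emph{Osaka J. Math.} 37 (2000).

\bibitem{NgOT} L.~Ng, P.~Ozsv\'ath and D.~Thurston, Transverse knots distinguished by knot Floer homology, \emph{J. Symplectic Geom.} 6 (2008).

\bibitem{Or} S.~Yu. Orevkov, On alternating quasipositive links, \emph{Dokl. Math.} 102 (2020).

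\bibitem{OS1} P.~Ozsv\'ath and Z.~Szab\'o, Heegaard Floer homology and alternating knots, \emph{Geom. Topol.} 7 (2003).

\bibitem{OS2} P.~Ozsv\'ath and Z.~Szab\'o, On the Heegaard Floer homology of branched double-covers, \emph{Adv. Math.} 194 (2005).

\bibitem{OS3} P.~Ozsv\'ath and Z.~Szab\'o, Heegaard Floer homology and contact structures, \emph{Duke Math. J.} 129 (2005).

\bibitem{OSzT} P.~Ozsv\'ath, Z.~Szab\'o and D.~Thurston, Legendrian knots, transverse knots and combinatorial Floer homology, \emph{Geom. Topol.} 12 (2008).

\bibitem{P1} O.~Plamenevskaya, Transverse knots and Khovanov homology, \emph{Math. Res. Lett.} 13 (2006).

\bibitem{P2} O.~Plamenevskaya, Transverse knots, branched double covers and Heegaard Floer contact invariants, \emph{J. Symplectic Geom.} 4 (2006).

\bibitem{R1} L.~Rudolph, Algebraic functions and closed braids, \emph{Topology} 22 (1983); Braided surfaces and Seifert ribbons for closed braids, \emph{Comment. Math. Helv.} 58 (1983).

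\bibitem{R2} L.~Rudolph, Quasipositivity as an obstruction to sliceness, \emph{Bull. Amer. Math. Soc.} 29 (1993).

\bibitem{R3} L.~Rudolph, Positive links are strongly quasipositive, \emph{Geom. Topol. Monogr.} 2 (1999).

\bibitem{Tr} P.~Traczyk, A combinatorial formula for the signature of alternating diagrams, \emph{Fund. Math.} 184 (2004).

\bibitem{V} V.~V\'ertesi, Transversely nonsimple knots, \emph{Algebr. Geom. Topol.} 8 (2008).

\bibitem{Y} S.~Yamada, The minimal number of Seifert circles equals the braid index of a link, \emph{Invent. Math.} 89 (1987).

\end{thebibliography}

\end{document}
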